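# Lassalle's partition identity by one double count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the main identity of Lassalle's paper *Jack polynomials and some identities for partitions*. Both sides count the same circular arrangements of beads and bars. Erasing the beads gives the left side, and erasing the bars gives the right side. The proof starts from the explicit definition of Lassalle's coefficients and uses no generating-function or hypergeometric identity. It also gives the combinatorial interpretation and the bijective proof that Lassalle asked for.

## 1. Introduction

### The identity

Write $(x)_r=x(x+1)\cdots(x+r-1)$. For a partition $\mu$ with $l(\mu)$ parts, of which $m_i$ equal $i$, put $z_\mu=\prod_i i^{m_i}m_i!$. Let $u,v,X_0,X_1,\dots$ be independent indeterminates.

Lassalle [9] makes three definitions. For $m,k\ge1$ and $0\le p\le m$,

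$$
\binom mp_{k}=\frac mk\sum_{r\ge0}\binom pr\binom{m-p}r\binom{m-r-1}{k-r-1}. \tag{1}
$$

For a partition $\mu$,

$$
\left\langle{\mu\atop p}\right\rangle_{k}=\sum\ \prod_{i=1}^{l(\mu)}\binom{\mu_i}{p_i}_{k_i}, \tag{2}
$$

where the sum is over all decompositions $p=\sum p_i$ and $k=\sum k_i$ with $0\le p_i\le\mu_i$ and $k_i\ge1$. Finally,

$$
P_{m,p,k}=\sum_{|\mu|=m}\frac1{z_\mu}\left\langle{\mu\atop p}\right\rangle_{k}\ \prod_{i=1}^{l(\mu)}X_{\mu_i}. \tag{3}
$$

Empty sums are $0$ and empty products are $1$. Thus $P_{0,0,0}=1$ and $P_{m,p,0}=0$ for $m\ge1$, as in [9].

**Theorem** (Lassalle [9, Theorem 3.1]). *For every $n\ge1$,*

$$
\sum_{|\mu|=n}\frac1{z_\mu}\prod_{i=1}^{l(\mu)}\Bigg(\sum_{r,s\ge0}u^rv^s\,\frac{(\mu_i)_r}{r!}\,\frac{(\mu_i)_s}{s!}\,X_{r+s}\Bigg)
=\sum_{p,q\ge0}u^pv^q\sum_{k=0}^{\min(n,p+q)}\binom{X_0+n-1}{n-k}P_{p+q,p,k}. \tag{4}
$$

Lassalle specializes the $X_i$ to power sums of $\alpha$-contents, and so computes the moments of Kerov's transition and co-transition measures for Jack polynomials [9, §§5, 8–10]. The same expansion is an ingredient of his formula for the characters of the symmetric group [10].

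### Previous proofs

The only proof of the full identity that I know of is Lassalle's. He sums each side over $n$, rewrites both series as exponentials, and matches the exponents by means of

$$
\sum_{k=1}^m\binom mp_{k}\Big(\frac z{1-z}\Big)^k=mz\;{}_2F_1(p+1,\,m-p+1;\,2;\,z). \tag{5}
$$

Formula (5) is imported from [8]. The argument there derives a recurrence for the numbers (1), and then runs an induction using a contiguity relation for ${}_2F_1$. Pfaff's transformation puts the result in the form (5). Formulas equivalent to (5) were also obtained by Jouhet, Lass and Zeng [3, §2] and, in a $q$-analogue, by Hou and Zeng [2]. Both derivations apply two transformations of terminating hypergeometric or basic hypergeometric series.

Two special cases have other proofs.

* The case $v=0$, in a signed form, was proved by Lascoux and Lassalle [5] using $\lambda$-rings. Jouhet and Zeng [4] gave a shorter proof using symmetric functions and formal series.
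* The part of (4) that is linear in $X_1,X_2,\dots$ is treated combinatorially by Zeng [12] for $v=0$, and by Jouhet, Lass and Zeng [3, §3] for any number of variables $u,v,\dots$. The latter paper also interprets the numbers (1) combinatorially, but identifies its count with Lassalle's formula through the transformations just mentioned.

### What is new

The identity is Lassalle's. The contribution of this note is a proof of all of (4) by a single double count. It removes both the exponential computations and formula (5), and it assumes only two textbook facts:

* **(A)** An $n$-element set has $n!/z_\mu$ permutations of cycle type $\mu$.
* **(B)** There are $(j)_r/r!=\binom{j+r-1}{r}$ ways to distribute $r$ identical objects among $j$ distinct boxes.

The whole proof is Section 2. It answers two questions from [9, §§1, 2.2], which ask for a combinatorial interpretation of the coefficients (2) and for a bijective proof of (4). Section 3 gives two by-products: a bijective proof of [9, Theorem 4.1], also requested there, and an extension of (4) to any number of variables.

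Two of the counting devices are classical, and both are proved below where they are used. Counting words by their factors $vu$ goes back to MacMahon's work on compositions of bipartite numbers [11]. The insertion count giving $(X_0+k)_{n-k}$ is a form of a formula of Foata and Strehl [1], and it plays the same role for the linear part in [3, §3].

## 2. The proof

In a permutation, "$y$ follows $x$" always means that $y$ is the image of $x$. In particular, a fixed point follows itself.

### What the coefficients count

Consider a permutation of a finite set of labelled *beads*. A *$(p,k)$-decoration* of it colours $p$ beads $u$, colours the other beads $v$, and marks $k$ beads, in such a way that

> every cycle contains a marked bead, and every $v$-bead followed by a $u$-bead is marked.

**Lemma.** *A permutation of cycle type $\mu$ has exactly $\left\langle{\mu\atop p}\right\rangle_{k}$ $(p,k)$-decorations.*

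*Proof.* The cycles are decorated independently. By (2), it therefore suffices to show that one cycle of length $m$ has $\binom mp_k$ decorations when $k\ge1$.

We count decorations in which one of the $k$ marked beads is singled out. Choose this bead in $m$ ways, and read the colours around the cycle as a word that ends at this bead.

A word contains the factor $vu$ exactly $r$ times if and only if it can be written as

$$
u^{a_0}v^{b_0}\,(vu)\,u^{a_1}v^{b_1}\,(vu)\cdots(vu)\,u^{a_r}v^{b_r},\qquad a_i,b_i\ge0,
$$

and this expression is unique. Here $\sum a_i=p-r$ and $\sum b_i=m-p-r$, so by (B) there are $\binom pr\binom{m-p}r$ such words.

Exactly $r+1$ marks are now forced: one on the last bead, and one on the $v$ of each factor $vu$. The other marks can be placed freely, in $\binom{m-r-1}{k-r-1}$ ways. Summing over $r$ and dividing by $k$ gives (1). ∎

### Proof of the Theorem

Fix $p,q\ge0$ and put $m=p+q$. Take $n$ labelled *bars* and $m$ labelled beads. An *arrangement* is a permutation of these $n+m$ objects, together with a colouring of $p$ beads by $u$ and $q$ beads by $v$, such that

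> every cycle contains a bar, and no $v$-bead is followed by a $u$-bead.

A cycle containing $t$ beads has weight $X_t$, and the weight of an arrangement is the product of the weights of its cycles. We compute the total weight $W$ of all arrangements in two ways.

**Erase the beads.** What remains is a permutation of the bars. By (A), there are $n!/z_\mu$ of these with cycle type $\mu$.

To recover the arrangement, we must supply the string of beads between each bar and the next. The only condition on a string is that its colours read $u^av^b$ with $a,b\ge0$. By (B), a cycle of $j$ bars can receive $r$ letters $u$ and $s$ letters $v$ in $\frac{(j)_r}{r!}\frac{(j)_s}{s!}$ ways, and its weight is then $X_{r+s}$.

Since the bars are labelled, the resulting $m$ bead positions are distinguishable. They can be filled with the labelled beads in $m!$ ways. Hence

$$
W=n!\,m!\times\big(\text{coefficient of }u^pv^q\text{ on the left side of (4)}\big). \tag{6}
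$$

**Erase the bars,** after marking each bead that is followed by a bar. Cycles without beads disappear. What remains is a permutation of the beads with a $(p,k)$-decoration, for some $k\le\min(n,m)$. By (A), the Lemma and (3), the total weight of all $(p,k)$-decorated permutations is $m!\,P_{m,p,k}$.

Given such a decorated permutation, put the bars back in two steps.

1. Insert one bar directly after each marked bead. This can be done in $n!/(n-k)!$ ways.
2. Insert the other $n-k$ bars in increasing order of label. Each either goes directly after a bar already present, which leaves the weight unchanged, or forms a new cycle, which multiplies the weight by $X_0$. When $j$ bars are present, these choices contribute the factor $X_0+j$.

The result is an arrangement with the given decorated permutation. Every such arrangement arises exactly once. Indeed, the bars of step 2 must be those that do not follow a bead. Each of them follows a bar, possibly itself, and this stays true as they are deleted in decreasing order of label. These deletions recover all the choices made.

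Putting back the bars therefore multiplies the total weight by

$$
\frac{n!}{(n-k)!}\prod_{j=k}^{n-1}(X_0+j)=n!\binom{X_0+n-1}{n-k}.
$$

Hence

$$
W=n!\,m!\sum_{k=0}^{\min(n,m)}\binom{X_0+n-1}{n-k}P_{m,p,k}. \tag{7}
$$

Comparing (6) and (7) proves (4). ∎

### An example

Take bars $A<B<C<D<E$ and beads $1,\dots,5$, with colours shown as subscripts. The arrangement

$$
(A\ 3_u\ 1_v\ B\ D\ 4_u)\,(C\ 5_v\ 2_v)\,(E)
$$

has weight $X_3X_2X_0$. Erasing the beads leaves $(A\,B\,D)(C)(E)$. Erasing the bars leaves $(3_u\ 1_v^*\ 4_u^*)(5_v\ 2_v^*)$, where the stars are the marks. To put the bars back, step 1 inserts $B,A,C$ after the beads $1,4,2$ respectively. Step 2 inserts $D$ after $B$ and lets $E$ form a new cycle.

## 3. Two by-products

### Lassalle's first specialization

The next identity is [9, Theorem 4.1]. Its case $p=0$ has a bijective proof due to Simion, published in [7], and Lassalle asked for such a proof for all $p$.

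**Proposition 1.** *For $1\le k\le m$ and $0\le p\le m$,*

$$
\sum_{|\mu|=m}\left\langle{\mu\atop p}\right\rangle_{k}\frac{x^{l(\mu)}}{z_\mu}=\frac km\binom mp_{k}\binom{x+k-1}k .
$$

*Proof.* Count the arrangements of $k$ bars and $m$ beads, with $p$ beads coloured $u$, in which every bar follows a bead. Give each cycle the weight $x$.

Erasing the bars gives $k!\,m!$ times the left side, because only step 1 is needed to put them back.

Erasing the beads leaves a permutation of the bars. These permutations have total weight $(x)_k$, by the insertion of step 2 started from nothing. The $k$ bead strings are all nonempty. Concatenate their colour words in the order of the labels of the bars preceding them, and mark the last letter of each. This is a bijection onto the words of length $m$ with $p$ letters $u$ and $k$ marks, in which the last letter and the $v$ of each factor $vu$ are marked. The proof of the Lemma shows that there are $\frac km\binom mp_k$ such words. Labelling the beads contributes $m!$. The total is $k!\,m!$ times the right side. ∎

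### Any number of variables

Replace the colours $u,v$ by $1,\dots,d$. For $\mathbf p=(p_1,\dots,p_d)\in\mathbb Z_{\ge0}^d$, write $|\mathbf p|=\sum p_c$ and $\mathbf u^{\mathbf p}=\prod u_c^{p_c}$.

Fix a permutation of cycle type $\nu$, where $|\nu|=|\mathbf p|$. Let $N(\nu,\mathbf p,k)$ be the number of ways to give colour $c$ to $p_c$ beads, for each $c$, and to mark $k$ beads, subject to two conditions: every cycle contains a marked bead, and every bead followed by a bead of smaller colour is marked.

**Proposition 2.** *For all $n,d\ge1$,*

$$
\sum_{|\mu|=n}\frac1{z_\mu}\prod_{i=1}^{l(\mu)}\Bigg(\sum_{\mathbf r}\mathbf u^{\mathbf r}X_{|\mathbf r|}\prod_{c=1}^d\frac{(\mu_i)_{r_c}}{r_c!}\Bigg)
=\sum_{\mathbf p}\mathbf u^{\mathbf p}\sum_{k=0}^{\min(n,|\mathbf p|)}\binom{X_0+n-1}{n-k}\sum_{|\nu|=|\mathbf p|}\frac{N(\nu,\mathbf p,k)}{z_\nu}\prod_{i=1}^{l(\nu)}X_{\nu_i}.
$$

*Proof.* Count the arrangements with $p_c$ beads of colour $c$ in which every cycle contains a bar and no bead is followed by a bead of smaller colour. The colours along each string are weakly increasing, so in the first count (B) applies to each colour separately. The second count is unchanged, with the definition of $N$ in place of the Lemma. ∎

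For $|\mathbf p|\ge1$, the coefficient of $\mathbf u^{\mathbf p}X_{|\mathbf p|}$ in Proposition 2 is the identity conjectured in [8] and proved in [3], whose case $d=1$ appears in [6, 12]. The integers denoted $c_k^{(\mathbf p)}$ there are the one-cycle counts $N((|\mathbf p|),\mathbf p,k)$.

## References

1. D. Foata and V. Strehl, *Combinatorics of Laguerre polynomials*, in: Enumeration and Design, Academic Press, 1984, 123–140.
2. S. J. X. Hou and J. Zeng, *Two new families of $q$-positive integers*, arXiv:math/0403064.
3. F. Jouhet, B. Lass and J. Zeng, *Sur une généralisation des coefficients binomiaux*, Electron. J. Combin. 11 (2004), R47. Section numbers refer to arXiv:math/0303025.
4. F. Jouhet and J. Zeng, *Généralisation de formules de type Waring*, Sém. Lothar. Combin. 44 (2000), B44g.
5. A. Lascoux and M. Lassalle, *Une identité remarquable en théorie des partitions*, Math. Ann. 318 (2000), 299–313.
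6. M. Lassalle, *Une identité en théorie des partitions*, J. Combin. Theory Ser. A 89 (2000), 270–288.
7. M. Lassalle, *Quelques conjectures combinatoires relatives à la formule classique de Chu-Vandermonde*, Adv. in Appl. Math. 21 (1998), 457–472.
8. M. Lassalle, *A new family of positive integers*, Ann. Comb. 6 (2002), 399–405; arXiv:math/0210208.
9. M. Lassalle, *Jack polynomials and some identities for partitions*, Trans. Amer. Math. Soc. 356 (2004), 3455–3476. Numbering and questions refer to arXiv:math/0306222.
10. M. Lassalle, *An explicit formula for the characters of the symmetric group*, arXiv:0707.2732.
11. P. A. MacMahon, *Memoir on the theory of the compositions of numbers*, Philos. Trans. Roy. Soc. London A 184 (1893), 835–901.
12. J. Zeng, *A bijective proof of Lassalle's partition identity*, J. Combin. Theory Ser. A 89 (2000), 289–290.
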